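\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\C}{\mathbb C}
\newcommand{\DD}{\mathbb D}
\newcommand{\Ch}{\widehat C}
\newcommand{\gh}{\hat g}
\newcommand{\M}{\mathcal M}
\newcommand{\Mt}{\widetilde{\mathcal M}}
\newcommand{\U}{\mathcal U}
\newcommand{\E}{\mathcal E}
\newcommand{\p}{\partial}
\DeclareMathOperator*{\res}{res}
\DeclareMathOperator{\im}{Im}

\title[Period matrices of Hitchin's spectral covers]{Period matrices of Hitchin's spectral covers:\\ the variational series and its domain of convergence}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{center}{\bf Abstract}\end{center}
We extend the Bertola--Korotkin formulas for variations of the period matrix of generalized $GL(n)$ spectral covers to all orders and to arbitrary ramification, and we find exactly where the resulting series converges. As a function of the $a$-periods and the singular parts of the tautological differential, the period matrix continues analytically along a path if and only if the spectral curve stays smooth along it. For fixed general singular parts, the radius of convergence lies between $d/(\frac\pi2+1)$ and $d/(\frac\pi2-1)$, where $d$ is the special K\"ahler distance to the singular curves.

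\tableofcontents

\section{Introduction}

The base of Hitchin's integrable system \cite{Hit} parametrizes spectral covers $\Ch$ of a Riemann surface $C$. On the locus of smooth covers, the $a$-periods of the tautological differential $v$ are local coordinates, and the imaginary part of the period matrix $\Omega$ defines a special K\"ahler metric \cite{Freed}. The first derivatives of $\Omega$ form the Donagi--Markman cubic \cite{DM}, which was expressed by residues in \cite{Bal,BD,BH}. Bertola and Korotkin \cite[Theorem 4.1]{BK} allowed $v$ to have poles. They found the first derivatives of $\Omega$ with respect to both the $a$-periods and the singular parts of $v$, for covers with simple branch points. In the holomorphic case they also computed the second derivatives.

Higher derivatives are related to the topological recursion of \cite{EO}. Baraglia and Huang \cite{BH} treated the cubic of every smooth cover in the holomorphic case, and all derivatives when the branch points are simple. Following \cite{KS}, the latter result was extended to curves in foliated symplectic surfaces in \cite{CNST}; a version for twisted Higgs bundles is given in \cite{MR}. These results describe the germ of $\Omega$ at one point. Upper bounds for the correlators of the recursion were obtained in \cite{BEG}, and the asymptotics of the metric near nodal curves in rank two in \cite{HWX}. To our knowledge, the region in which the expansion represents $\Omega$ has not been determined.

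In this paper we determine that region, in the meromorphic setting of \cite{BK}. We first write every derivative of $\Omega$, at every smooth cover, as a finite sum of residues indexed by trees (Theorem \ref{thvar}). The formulas of \cite{BK} are the linear term of the resulting series. Our main result, Theorem \ref{thmain}, states that $\Omega$ continues analytically along a path in the coordinate space precisely when the path comes from a family of smooth spectral curves. Thus collisions of branch points or of zeros of $v$ do not limit the convergence, while a singular curve always does. The theorem also shows that the curves cannot escape to infinity at the edge of the domain of convergence. As an application, Theorem \ref{thgrowth} gives upper and lower bounds for the exponential growth rate of the derivatives of $\Omega$, with constants independent of the rank, the genus and the point.

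The recursion behind Theorem \ref{thvar} is, up to conventions, the genus zero part of the generalized topological recursion of \cite{ABDKS}, and related sums over trees appear in \cite{Hock}. We give a direct proof that it computes the variations in all directions. The main theorem rests on an estimate for the regularized area of $v$, combined with Harnack's inequality. The use of the positivity of $\im\Omega$ to obtain estimates in special K\"ahler geometry goes back to Lu \cite{Lu}.

\section{Spaces of spectral covers and their discriminant}

Let $C$ be a compact Riemann surface of genus $g$, and let $D=\sum_{j=1}^m k_jy_j$ with $k_j\ge1$. The case $m=0$ is the ordinary Hitchin system. Put $L=K_C(D)$, and assume $\deg L>0$ and $n\ge2$. A point $Q=(Q_1,\dots,Q_n)$ of $\bigoplus_{\ell=1}^nH^0(C,L^\ell)$ defines the spectral curve
\begin{equation}
P(v)=v^n+Q_1v^{n-1}+\dots+Q_n=0
\end{equation}
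in the total space of $L$, with projection $\pi:\Ch\to C$. It is connected, of arithmetic genus $\gh=n^2(g-1)+1+\binom n2\deg D$. We assume $\gh\ge1$, so that there is a period matrix. This excludes only the case $g=0$, $n=2$, $\deg D=3$.

Fix local coordinates $\chi_j$ centred at $y_j$, defined near disjoint closed discs $|\chi_j|\le1$, and write $v=\eta\,\chi_j^{-k_j}d\chi_j$ over these discs. Let $\M$ be the set of $Q$ for which the $n$ values of $\eta$ over each $y_j$ are distinct. As in \cite{BK}, this condition is needed to define the coordinates below; it is empty for $m=0$. Let $\Delta\subset\M$ be the locus of \emph{singular} curves. Smooth covers with non-simple branch points do not belong to $\Delta$.

Denote by $\Mt$ the universal cover of $\M\setminus\Delta$. Over $\Mt$ we label the points $y_j^{(s)}\in\pi^{-1}(y_j)$ and transport a Torelli marking $\{a_\alpha,b_\alpha\}$ by cycles avoiding them. Define
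\begin{equation}
A_\alpha=\oint_{a_\alpha}v,\qquad
v=\Big(\sum_{\ell=1}^{k_j}C_j^{(s),\ell}\chi_j^{-\ell}+O(1)\Big)d\chi_j\quad\text{near } y_j^{(s)}.
\end{equation}
The vector $z=(A_\alpha,C_j^{(s),\ell})$ lies in the linear space $Z$ defined by $\sum_{j,s}C_j^{(s),1}=0$. More precisely, it lies in the open set
\[
\U=\{z\in Z:\ C_j^{(s),k_j}\ne C_j^{(s'),k_j}\ \text{for all $j$ and all } s\ne s'\}.
\]
For $\zeta\in Z$, let $u_\zeta\in H^0(\Ch,K_{\Ch}(\pi^*D))$ be the unique differential whose $a$-periods and singular coefficients are the components of $\zeta$. The coordinate vectors give the normalized differentials of the first, second and third kind. Those of the first kind are denoted $v_\alpha$, and we put $\Omega_{\alpha\beta}=\oint_{b_\beta}v_\alpha$ and $Y=\im\Omega$.

Differentials are always differentiated with the projection of their argument to $C$ held fixed. The following is \cite[Proposition 2.1]{BK} without conditions on the ramification.

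\begin{proposition}\label{propcoord}
The map $z:\Mt\to\U$ is a local biholomorphism, and $\p_\zeta v=u_\zeta$.
\end{proposition}

\begin{proof}
Let $\xi$ be a local coordinate on $C\setminus D$ and write $v=y\,d\xi$. A variation $\dot Q$ gives
\begin{equation}\label{vdot}
\dot v=-\dot P\,d\xi/P_y=\dot P\,dy/P_\xi .
\end{equation}
This is holomorphic over $C\setminus D$ because the curve is smooth, and its poles are bounded by $\pi^*D$. The map $\dot Q\mapsto\dot v$ is injective, since $\dot P$ has degree less than $n$ in $v$. By Riemann--Roch, both $\M$ and $Z$ have dimension $\gh+n\deg D-1$ if $m>0$, and $\gh$ if $m=0$. The $a$-periods and singular coefficients of $\dot v$ are the components of $\dot z$.
\end{proof}

We say that a path, or another map to $\U$, \emph{lifts} if it lifts continuously to $\Mt$ through the chosen base point. It then comes from a family of smooth spectral curves. A subset lifts if its inclusion does.

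Fixing all the $C_j^{(s),\ell}$ defines a \emph{leaf} of $\U$, with coordinates $A_\alpha$. It amounts to fixing $P$ modulo each $\chi_j^{k_j}$. The corresponding leaf of $\M$ is therefore an affine space parallel to $\bigoplus_\ell H^0(L^\ell(-D))$. For $q\in H^0(L^n)$ we write $Q+q$ for the result of adding $q$ to $Q_n$.

\begin{lemma}\label{lemdisc}
{\rm(a)} For every $Q\in\M$ there is $q\in H^0(L^n(-D))$ with $Q+q\notin\Delta$.

{\rm(b)} $\Delta$ has pure codimension one. The locus $\Delta'\subset\Delta$ of curves with a singularity other than a node has codimension at least two in $\M$.

{\rm(c)} No node of a curve in $\Delta\setminus\Delta'$ is separating.
\end{lemma}

\begin{proof}
All singular points lie over $C\setminus D$. The bundles $L^\ell$, $\ell\ge1$, have no base points there: for $g\ge1$ because $K_C$ has none, and for $g=0$ because $\deg L>0$.

(a) The bundle $L^n(-D)=K_C\otimes L^{n-1}$ has degree at least $2g$ unless $n=2$ and $\deg L=1$. In that case $\gh\ge1$ forces $g=1$, and the bundle is $\mathcal O(y_1)$. So it never has base points outside $D$, and Bertini's theorem applies.

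(b) For $m>0$ all curves in $\M$ are reduced. For $m=0$, the curves singular at a given point form an affine space with a reduced member, namely the union of the graphs of $n$ distinct holomorphic differentials through that point. Hence reduced curves are dense in $\Delta$.

Let $x$ be a singular point of a reduced curve $Q$, and choose $q\in H^0(L^n)$ not vanishing at $\pi(x)$. The isolated critical point $x$ of $P/q$ persists under perturbation. So for every $Q'$ near $Q$, the line $Q'+\C q$ meets $\Delta$ near $Q$. Together with (a), this proves that $\Delta$ has pure codimension one.

Suppose that a component $H$ of $\Delta$ lies in $\Delta'$. Near a general point of $H$ we can choose holomorphically a singular point $x(Q)$ at which the Hessian of $P$ has a kernel vector $\kappa\neq0$. Differentiating $P(x(Q))=0$ shows that $TH$ is the hyperplane $\dot P(x)=0$. Differentiating $dP(x(Q))=0$ then shows that
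\[
\dot P(x)=0\quad\Longrightarrow\quad d\dot P(x)(\kappa)=0 .
\]
Assume first that $n\deg L\ge2g+1$, so that $L^n$ is very ample. Taking for $\dot P$ a section of $L^n$ with a simple zero at $\pi(x)$, we see that $\kappa$ is vertical. Taking $\dot P=q'v+q''$ with $q'(\pi(x))\neq0$ and $\dot P(x)=0$ gives a contradiction.

The remaining cases are $n=2$ and $(g,\deg D)=(1,1)$ or $(2,0)$. Here $\Delta'$ consists of the $Q$ for which $Q_1^2-4Q_2$ has a zero of order at least three. In the first case this is impossible, as $\deg L^2=2$. In the second, every quadratic differential is a product of two holomorphic differentials. So $Q_1^2-4Q_2$ must be a multiple of the square of one of the six differentials with a double zero, which is a condition of codimension two.

(c) A separating node splits the curve into spectral curves of degrees $n_1,n_2$, with intersection number $n_1n_2\deg L=1$. Then $n=2$, $g=1$ and $D=y_1$. Both components are graphs of sections of $K_C(y_1)$, whose residues vanish. This contradicts $Q\in\M$.
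\end{proof}

We call a leaf \emph{general} if it meets $\Delta'$ in codimension at least two. By (b), this holds for all singular parts outside a proper algebraic subset. For $m=0$ the only leaf is the whole Hitchin base, and it is general.

\section{Variational formulas of all orders}

Let $B(x,t)$ be the canonical bidifferential of $\Ch$, normalized on the $a$-cycles, and let $x_i$ be the ramification points, of arbitrary orders. Choose a local coordinate $\xi$ on $C$ near each $\pi(x_i)$. Since $\Ch$ is smooth, $y=v/d\xi$ is a local coordinate on $\Ch$ near $x_i$. For $k\ge2$ meromorphic differentials on $\Ch$, put
\begin{equation}\label{bracket}
[\omega_1,\dots,\omega_k](x)=(-1)^{k-1}\sum_i\res_{t=x_i}B(x,t)\Big(\frac d{dy}\Big)^{k-2}\frac{\omega_1\cdots\omega_k}{(d\xi)^{k-1}\,dy}(t).
\end{equation}
Consider rooted trees with leaves labelled $1,\dots,N$, in which every other vertex has at least two unordered children. Place $\omega_i$ at the leaf $i$ and apply \eqref{bracket} at every other vertex. Denote the sum over all such trees by $\{\omega_1,\dots,\omega_N\}$. Thus $\{\omega_1\}=\omega_1$, $\{\omega_1,\omega_2\}=[\omega_1,\omega_2]$, and
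\[
\{\omega_1,\omega_2,\omega_3\}=[\omega_1,\omega_2,\omega_3]+[[\omega_1,\omega_2],\omega_3]+[[\omega_2,\omega_3],\omega_1]+[[\omega_3,\omega_1],\omega_2].
\]

\begin{theorem}\label{thvar}
At every point of $\Mt$ and for all $\zeta_1,\dots,\zeta_N\in Z$,
\begin{align}
\p_{\zeta_1}\cdots\p_{\zeta_N}\Omega_{\alpha\beta}&=\oint_{b_\beta}\{u_{\zeta_1},\dots,u_{\zeta_N},v_\alpha\},\label{varO}\\
\p_{\zeta_1}\cdots\p_{\zeta_N}v_\alpha&=\{u_{\zeta_1},\dots,u_{\zeta_N},v_\alpha\},\label{varv}\\
\p_{\zeta_1}\cdots\p_{\zeta_N}B(\cdot,x')&=\{u_{\zeta_1},\dots,u_{\zeta_N},B(\cdot,x')\},\label{varB}
\end{align}
where $x'$ is not a ramification point.
\end{theorem}

The integral in \eqref{varO} replaces $B(x,t)$ at the root by $2\pi i\,v_\beta(t)$. For $N=1$ we get
\[
\p_\zeta\Omega_{\alpha\beta}=-2\pi i\sum_i\res_{x_i}\frac{u_\zeta v_\alpha v_\beta}{d\xi\,dy}.
\]
When the branch points are simple, this is \cite[Theorem 4.1]{BK}.

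\begin{proof}
Let $\omega_z$ be a holomorphic family of meromorphic differentials with constant $a$-periods, whose poles are unramified and have constant projections and singular parts. We prove by induction on $N$ that at the point $z^0$
\begin{equation}\label{varom}
\p_{\zeta_1}\cdots\p_{\zeta_N}\omega=\{u_{\zeta_1},\dots,u_{\zeta_N},\omega\}.
\end{equation}
This contains \eqref{varv} and \eqref{varB}, and \eqref{varO} follows by integration.

Near $x_i$ the deformed curve is a graph $\xi=\xi_z(y)$, on which $\omega_z=d\Phi_z(y)$ with $\Phi_z$ holomorphic. Take a point of $\Ch$ with coordinate $y$ in a small annulus around $x_i$. The nearby point of the deformed curve with the same projection has coordinate $y+\delta_z(y)$, where $\delta_z=(v_z-v)/d\xi$. So on this annulus $\omega_z=d\phi_z$, with $\phi_z(y)=\Phi_z(y+\delta_z(y))$. Implicit differentiation shows that the Taylor coefficients of $\delta_z$ and $\phi_z$ at $z^0$ are meromorphic at $x_i$. Lagrange's inversion formula gives
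\begin{equation}\label{lagr}
\Phi_z(y)=\phi_z(y)+\sum_{k\ge1}\frac{(-1)^k}{k!}\Big(\frac d{dy}\Big)^{k-1}\frac{(v_z-v)^k\,\omega_z}{(d\xi)^k\,dy}.
\end{equation}
Only finitely many terms contribute to each Taylor coefficient.

Write $\p_I=\prod_{i\in I}\p_{\zeta_i}$. For $I\neq\emptyset$, the differential $\p_I\omega$ has zero $a$-periods and has poles only at the $x_i$, where it equals $d\,\p_I\phi$. Therefore
\[
\p_I\omega(x)=-\sum_i\res_{t=x_i}B(x,t)\,\p_I\phi(t).
\]
Substitute \eqref{lagr}. The holomorphic term $\p_I\Phi$ drops out, and Leibniz's rule gives
\[
\p_I\omega=\sum\,[\p_{I_1}v,\dots,\p_{I_k}v,\p_{I_0}\omega].
\]
The sum runs over decompositions $I=I_0\sqcup I_1\sqcup\dots\sqcup I_k$ with $k\ge1$, in which $I_1,\dots,I_k$ are nonempty and unordered. The induction hypothesis applies to $\p_{I_0}\omega$. For $i\in I_r$ it also applies to $\p_{I_r}v=\p_{I_r\setminus\{i\}}u_{\zeta_i}$. The result is the sum in \eqref{varom}, grouped by the branches at the root.
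\end{proof}

\section{The domain of existence of the period matrix}

Fix a point of $\Mt$ with coordinates $z^0$. Theorem \ref{thvar} gives the \emph{variational series}
\begin{equation}\label{series}
\Omega_{\alpha\beta}(z^0+\zeta)=\Omega_{\alpha\beta}(z^0)+\sum_{N\ge1}\frac1{N!}\oint_{b_\beta}\{\underbrace{u_\zeta,\dots,u_\zeta}_N,v_\alpha\},
\end{equation}
whose terms are computed on a single curve. It is a series of homogeneous polynomials, so its domain of convergence is \emph{balanced}, that is, stable under multiplication by complex numbers of modulus at most one.

\begin{theorem}\label{thmain}
{\rm(i)} The germ of $\Omega$ at $z^0$ continues analytically along a path in $\U$ if and only if the path lifts.

{\rm(ii)} Let $W\subset Z$ be a balanced open set with $z^0+W\subset\U$. The series \eqref{series} converges locally uniformly on $W$ if and only if $z^0+W$ lifts. Its sum is then the period matrix of the corresponding smooth spectral curves.

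{\rm(iii)} Suppose that a ball centred at $z^0$, in an affine subspace of $Z$, lifts and has closure in $\U$, and that no larger concentric ball in this subspace lifts. Then along some radius the spectral curves converge to a singular spectral curve.

Statements {\rm(i)} and {\rm(ii)} also hold for the restriction of $\Omega$ to a general leaf.
\end{theorem}

In (i) the continuation is only assumed to be a holomorphic matrix function. The positivity of its imaginary part is part of the conclusion.

The word ``general'' cannot be omitted. For $C=\mathbb P^1$ and $D=4\cdot\infty$, the curves $v^2=(x^4+\epsilon)\,dx^2$ form a leaf. On it $\Omega$ is constant and $A$ is proportional to $\epsilon^{3/4}$. So the restriction of $\Omega$ continues through $A=0$, where the curve is singular.

The proof needs an estimate for the coefficients $Q_\ell$ and a construction of short paths to $\Delta$.

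\subsection{The regularized area}

For radii $r=(r_j)\in(0,1]^m$, let $\Ch_r$ be the part of $\Ch$ over the complement of the discs $|\chi_j|<r_j$. Consider closed $1$-forms $u$ that are smooth outside $\pi^{-1}(D)$ and near $y_j^{(s)}$ have the form
\[
u=\sum_{\ell=1}^{k_j}c_j^{(s),\ell}\chi_j^{-\ell}d\chi_j+u^{\rm reg},
\]
with $u^{\rm reg}$ holomorphic. Put
\[
\|u\|_-^2=\pi\sum_{j,s}\Big(2|c_j^{(s),1}|^2\log\frac1{r_j}+\sum_{\ell=2}^{k_j}\frac{|c_j^{(s),\ell}|^2}{(\ell-1)r_j^{2\ell-2}}\Big),\qquad
\langle u,u\rangle=\lim_{r\to0}\Big(\frac i2\int_{\Ch_r}u\wedge\bar u-\|u\|_-^2\Big).
\]
We denote by $\langle\cdot,\cdot\rangle$ the associated Hermitian form, linear in the first argument. For meromorphic $u$ we write $|u|^2=\frac i2u\wedge\bar u$. If the cover is unramified over the discs $|\chi_j|\le r_j$, then orthogonality of the powers of $\chi_j$ gives, for meromorphic $u$,
\begin{equation}\label{split}
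\langle u,u\rangle=\|u\|_+^2-\|u\|_-^2,\qquad \|u\|_+^2=\int_{\Ch_r}|u|^2+\int_{\Ch\setminus\Ch_r}|u^{\rm reg}|^2 .
\end{equation}
Both terms are nonnegative Hermitian forms, so
\begin{equation}\label{CS}
|\langle u,v\rangle|\le\|u\|_+\|v\|_++\|u\|_-\|v\|_- .
\end{equation}

\begin{lemma}\label{lembil}
{\rm(a)} If $u$ has zero $a$-periods and zero residues, then $\langle u,u\rangle=0$.

{\rm(b)} Along a holomorphic curve in $\Mt$ with parameter $t$, we have $\p_t\langle v,v\rangle=\langle\p_tv,v\rangle$. For every fixed $\zeta\in Z$, the function $\langle u_\zeta,u_\zeta\rangle$ is harmonic in $t$.
\end{lemma}

\begin{proof}
For $u$ without residues, Riemann's bilinear relation on $\Ch_r$, with the integrals over the boundary circles computed from the Laurent series, reads
\[
\frac i2\int_{\Ch_r}u\wedge\bar u=\im\sum_\alpha\overline{\oint_{a_\alpha}u}\,\oint_{b_\alpha}u+\|u\|_-^2+o(1).
\]
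This proves (a).

For (b), work near $t=t_0$. Use $\pi$ to identify the curves outside small discs around the ramification points. Let $\omega_t$ be $v$ or $u_\zeta$. On a collar inside each disc, $\omega_t=d\phi_t$ with $\phi_t$ holomorphic in $t$. Replace $\omega_t$ in the disc by $d(\psi\phi_t)$, where $\psi$ is a fixed cutoff function, supported in the collar and equal to $1$ near the boundary.

We obtain closed forms $\tilde\omega_t$ on one surface, holomorphic in $t$. By Stokes' theorem, changing an exact form in the interior of a disc does not affect the pairings. This gives the first identity. It also gives $\p_t\p_{\bar t}\langle u_\zeta,u_\zeta\rangle=\langle\p_t\tilde u_\zeta,\p_t\tilde u_\zeta\rangle$, which vanishes by (a).
\end{proof}

The form $\langle\cdot,\cdot\rangle$ is indefinite. Nevertheless, $\langle v,v\rangle$ controls both the size of $Q$ and the distance from the poles to the branch points.

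\begin{lemma}\label{lemarea}
Let $\mathcal K\subset\U$ be compact. There are constants $c_0,c$ such that, at every point of $\Mt$ over $\mathcal K$, the number $\E=\langle v,v\rangle+c_0$ satisfies $\E\ge2$ and $\|Q_\ell\|\le c\,\E^{\ell/2}$. Moreover, at each such point there are radii $r_j$ such that the cover is unramified over $|\chi_j|\le r_j$ and
\begin{equation}\label{est}
\sum_j\int_{r_j}^1\sigma^{1-2k_j}d\sigma\le c\,\E,\qquad \log\frac1{r_j}\le c\log\E,\qquad \|v\|_\pm^2\le c\,\E .
\end{equation}
\end{lemma}

\begin{proof}
All constants depend only on $\mathcal K$. Let $M_j(\sigma)$ be the mean over the circle $|\chi_j|=\sigma$ of $\sum|\eta|^2$, the sum being over the $n$ sheets. This sum is continuous and subharmonic, so $M_j$ is nondecreasing. Put
\[
M_j^0(\sigma)=\sum_{s,\ell}|C_j^{(s),\ell}|^2\sigma^{2(k_j-\ell)},\qquad I_j(r)=\int_r^1\sigma^{1-2k_j}d\sigma .
\]
Then $M_j^0(\sigma)\le M_j(0)+c\sigma^2$. Writing $\Ch_1$ for $\Ch_r$ with all $r_j=1$, we have
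\begin{equation}\label{Kdec}
\langle v,v\rangle=\int_{\Ch_1}|v|^2+2\pi\sum_j\int_0^1(M_j-M_j^0)\,\sigma^{1-2k_j}d\sigma+O(1).
\end{equation}

Let $\rho_j$ be the largest $\sigma\le1$ with $M_j(\sigma)\le M_j(0)+1$. By subharmonicity, the roots $\eta$ are uniformly bounded on $|\chi_j|\le\rho_j/2$, and so are the coefficients of $P$. By Cauchy's estimate, these coefficients differ from their values at $y_j$ by $O(|\chi_j|/\rho_j)$. The roots over $y_j$ are uniformly separated. Hence, for a fixed $\epsilon\in(0,1)$, the cover is unramified over $|\chi_j|\le r_j:=\epsilon\rho_j$.

For $\sigma\le r_j$, Parseval's identity on each sheet gives $M_j\ge M_j^0$. For all $\sigma$ we have $M_j-M_j^0\ge-c\sigma^2$, and for $\sigma>\rho_j$ we have $M_j-M_j^0\ge1-c\sigma^2$. Thus the $j$-th integral in \eqref{Kdec} is at least
\[
I_j(\rho_j)-c\int_{r_j}^1\sigma^{3-2k_j}d\sigma .
\]
Now $I_j(r_j)=I_j(\epsilon)+\epsilon^{2-2k_j}I_j(\rho_j)$. Also, for any $\delta>0$, the subtracted integral is at most $\delta^2I_j(r_j)+c_\delta$. Choosing $\delta$ small and then $c_0$ large, we obtain $\E\ge2$ and
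\[
\int_{\Ch_1}|v|^2+\sum_jI_j(r_j)\le c\,\E .
\]
This gives the first bound in \eqref{est} and the bound for $\|v\|_-$. The bound for $\|v\|_+$ follows from \eqref{split}.

By subharmonicity again, all values of $v/d\xi$ are $O(\E^{1/2})$ over a fixed small disc outside the discs $|\chi_j|\le1$. As $H^0(L^\ell)$ is finite-dimensional, $\|Q_\ell\|\le c\,\E^{\ell/2}$. Consequently the coefficients of $P$ differ from their values at $y_j$ by $O(\E^{n/2}|\chi_j|)$. Continuity of the roots gives $\rho_j\ge c^{-1}\E^{-n/2}$, which is the remaining bound.
\end{proof}

\subsection{Boundary values of families of spectral covers}

Denote the unit disc by $\DD$.

\begin{proposition}\label{propbdry}
Let $z:\DD\to\U$ be holomorphic, with bounded derivative and relatively compact image, and suppose that it lifts. Then the corresponding coefficients satisfy $\|Q'(t)\|\le c(1-|t|)^{-1/2}$, and $Q$ extends to a continuous map $\overline\DD\to\M$. If $|t_*|=1$ and $Q(t_*)\notin\Delta$, then the lift converges in $\Mt$ as $t\to t_*$.
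\end{proposition}

\begin{proof}
At each $t$ we use the radii of Lemma \ref{lemarea}. Constants may now depend on the family. Write $z'(t)=\zeta_1+\zeta_2$, where $\zeta_2$ collects the components $C_j^{(s),\ell}$ with $\ell\ge2$. Then $\p_tv=u_{\zeta_1}+u_{\zeta_2}$. Lemma \ref{lembil}(a) and \eqref{est} give
\[
\|u_{\zeta_2}\|_+^2=\|u_{\zeta_2}\|_-^2\le c\,\E,\qquad \|u_{\zeta_1}\|_-^2\le c\log\E .
\]
Fix $R<1$ and put $\E_R=\max_{|t|\le R}\E$. For a fixed value of $\zeta_1$, the function $\langle u_{\zeta_1},u_{\zeta_1}\rangle$ is harmonic. It is bounded at $t=0$ uniformly in $\zeta_1$, and it is at least $-c\log\E_R$ on $|t|\le R$. Harnack's inequality therefore gives
\begin{equation}\label{harn}
\|\p_tv\|_+^2\le c\,\E+\frac{c\log\E_R}{R-|t|},\qquad |t|<R,
\end{equation}
with $c$ independent of $R$. By Lemma \ref{lembil}(b), \eqref{CS} and \eqref{est},
\[
|\p_t\sqrt\E|\le c\sqrt\E+c\sqrt{\frac{\log\E_R}{R-|t|}} .
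\]
The last term is integrable along radii, so Gronwall's lemma yields $\E_R\le c\log\E_R$. Hence $\E$ is bounded on $\DD$, and so is $Q$. Letting $R\to1$ in \eqref{harn}, we get $\|\p_tv\|_+\le c(1-|t|)^{-1/2}$.

In terms of the roots $\lambda_i$ of $P$ over a point of $C$, we have $\dot P(\lambda)=-\sum_i\dot\lambda_i\prod_{k\ne i}(\lambda-\lambda_k)$. Take $L^2$ norms over a fixed disc as in the previous proof. Since $Q$ is bounded, this gives $\|Q'(t)\|\le c\|\p_tv\|_+$, which is the stated estimate.

By the Hardy--Littlewood theorem \cite[Theorem 5.1]{Duren}, a holomorphic function on $\DD$ with derivative $O((1-|t|)^{-1/2})$ extends to a H\"older continuous function on $\overline\DD$. The boundary values lie in $\M$, because the roots over $y_j$ are the $C_j^{(s),k_j}$. The last assertion holds because $\Mt\to\M\setminus\Delta$ is a covering.
\end{proof}

\subsection{Short paths to the discriminant}

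On a leaf, $\dot v$ is holomorphic. The special K\"ahler metric is
\begin{equation}\label{SK}
\int_{\Ch}|\dot v|^2=\overline{\dot A}^{\,T}Y\dot A .
\end{equation}

\begin{lemma}\label{lemshort}
Let $q\in H^0(L^n(-D))$, let $Q\notin\Delta$ lie in a fixed compact subset of $\M$, and let $0<|t_1|\le1/3$. There is a path from $0$ to $t_1$ along which $Q+tq$ avoids $\Delta$, except possibly at the endpoint, and has length at most $c|t_1|^{1/n}$ in the metric \eqref{SK}. The constant is independent of $Q$ and $t_1$.
\end{lemma}

\begin{proof}
Put $\mu(t)^2=\int|\p_tv|^2$ for the family $Q+tq$. We claim that for every disc $|t-t_0|<\epsilon$ contained in $\DD$,
\begin{equation}\label{morrey}
\int_{|t-t_0|<\epsilon}\mu^2\,d^2t\le c\,\epsilon^{2/n}.
\end{equation}
Over small fixed discs around the $y_j$ the roots are separated and $q$ vanishes to order $k_j$, so $\p_tv$ is uniformly bounded by \eqref{vdot}. These discs contribute $O(\epsilon^2)$.

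Cover the rest of $C$ by finitely many charts, and write $v=y\,d\xi$. For fixed $\xi$ with $q(\xi)\ne0$, the equation $P+tq=0$ expresses $t$ as a function of $y$. Hence the integral in $t$ of $\sum|\p_ty|^2$, summed over the sheets, is the area of the set
\[
\{y:\ |P(\xi,y)+t_0q(\xi)|<\epsilon|q(\xi)|\}.
\]
Since $P$ is monic, this set lies in $n$ discs of radius $(\epsilon|q(\xi)|)^{1/n}$. Integration over $\xi$ proves \eqref{morrey}.

We finish by Morrey's averaging argument. Let $\epsilon=|t_1|$, and consider the broken lines $0\to w\to t_1$ with $|w|<\epsilon$. Their average length is at most
\[
c\sum_{t_0\in\{0,t_1\}}\int_{|t-t_0|<2\epsilon}\frac{\mu(t)}{|t-t_0|}\,d^2t .
\]
Apply the Cauchy--Schwarz inequality and \eqref{morrey} on dyadic annuli. The average is then at most $c\sum_{k\ge0}(2^{-k}\epsilon)^{1/n}$. Only finitely many members of the family are singular, so almost every broken line avoids them before its endpoint.
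\end{proof}

\subsection{Proof of Theorem \ref{thmain}}

We begin with (iii). Apply Proposition \ref{propbdry} to the discs through the centre of the ball. It shows that $Q$ has a limit in $\M$ along every radius. If no limit lies in $\Delta$, then the lift converges along every radius. The local inverse of $z$ at each limit point extends the lift near the corresponding boundary point. These extensions agree by the convexity of the ball, so a larger ball lifts. This proves (iii).

In (i), $\Omega$ obviously continues along a path that lifts. We prove the converse in two steps. The argument is the same on $\U$ and on a general leaf.

\medskip\noindent\emph{Step 1. If $\Omega$ continues along a path $\gamma$ with $Y>0$, then $\gamma$ lifts.}

Suppose that $\gamma$ lifts on $[0,s)$ but not on $[0,s]$. Choose a ball $W_0$ around $\gamma(s)$, with closure in $\U$, on which $\Omega$ is holomorphic and takes values in a compact subset of the Siegel space. For $s'<s$ close to $s$, the largest ball centred at $\gamma(s')$ that lifts has closure in $W_0$. By (iii) there are points of $\Mt$ in the lift of this ball with
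\[
z_\nu\to z_*\in W_0,\qquad Q^{(\nu)}\to Q^*\in\Delta .
\]
By Lemma \ref{lemdisc}(a), choose $q\in H^0(L^n(-D))$ with $Q^*+q\notin\Delta$. Since $\Delta'$ has codimension at least two, we may perturb the points so that the lines $Q^{(\nu)}+\C q$ miss $\Delta'$. Apply Hurwitz's theorem to a local equation of the hypersurface $\Delta$ on these lines. It gives $t_\nu\to0$ with $Q^{(\nu)}+t_\nu q\in\Delta\setminus\Delta'$.

Lift to $\Mt$ the path of Lemma \ref{lemshort} from $Q^{(\nu)}$ to this nodal curve, with its endpoint removed. The singular parts are constant along it. As long as $z$ stays in $W_0$, the period matrix is the given function $\Omega(z)$, by uniqueness of analytic continuation, and so \eqref{SK} is at least $c^{-1}|\dot A|^2$. The length of the path tends to zero as $\nu\to\infty$. Hence for large $\nu$ the coordinates never leave $W_0$, and the period matrices stay in a compact subset of the Siegel space.

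On the other hand, by Lemma \ref{lemdisc}(c) the curves along this path contain non-separating annuli whose moduli tend to infinity. The squared period of $v_\alpha$ around such an annulus is at most a constant times $Y_{\alpha\alpha}$ divided by the modulus. So the vector of these periods tends to zero. This vector has the form $e+\Omega e'$ with $(e,e')\in\mathbb Z^{2\gh}\setminus\{0\}$, and such vectors are bounded away from zero on compact subsets of the Siegel space. This is a contradiction.

\medskip\noindent\emph{Step 2. Every analytic continuation of $\Omega$ has $Y>0$.}

Suppose that positivity first fails at $\gamma(s)$. Take a ball around $\gamma(s)$ on which $\Omega$ is holomorphic, and $s'<s$ such that $\gamma([s',s])$ lies in it. Intersect the ball with the complex line through $\gamma(s')$ and $\gamma(s)$. In the resulting disc, let $V$ be the component of $\{Y>0\}$ containing $\gamma(s')$.

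The boundary of $V$ in the disc is a nonempty subset of the real analytic set $\{\det Y=0\}$. It is not discrete: otherwise the minimum principle for the harmonic functions $e^TYe$, $e\in\mathbb R^{\gh}$, would give $Y>0$ on the whole disc. So it contains a smooth analytic arc.

Choose a smoothly bounded Jordan domain $G\subset V$, relatively compact in the disc, whose boundary contains part of this arc. By Step 1 and the monodromy theorem, $G$ lifts, with period matrix $\Omega$. The Riemann map $\DD\to G$ has bounded derivative, so Proposition \ref{propbdry} applies. On the arc the boundary values of $Q$ lie in $\Delta$, since otherwise $Y$ would be positive there.

Let $f$ be a polynomial that vanishes on $\Delta$ but not at $Q(0)$. Then $f(Q(t))$ is holomorphic on $\DD$, continuous on $\overline\DD$, and zero on an arc of the circle. It therefore vanishes identically, a contradiction. This proves (i).

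\medskip
Finally, a germ extends holomorphically to a balanced domain if and only if its homogeneous expansion converges there locally uniformly. Balanced domains are simply connected, so (ii) follows from (i) and the monodromy theorem. \qed

\section{Growth of higher order derivatives}

\subsection{Derivatives in one direction}

In special directions the series may converge beyond a singular curve, as in the example after Theorem \ref{thmain}. Such directions form a set of measure zero.

\begin{corollary}
For almost every $\zeta\in Z$ the following holds. If the disc $\{z^0+t\zeta:|t|<R\}$ lies in $\U$, then it lifts if and only if
\[
h(\zeta):=\limsup_{N\to\infty}\big|\p_\zeta^N\Omega/N!\big|^{1/N}\le 1/R .
\]
\end{corollary}

\begin{proof}
The functions under the upper limit are plurisubharmonic and locally uniformly bounded in $\zeta$. Hence $h$ agrees almost everywhere with its upper semicontinuous regularization $h^*$. By Hartogs' lemma, \eqref{series} converges locally uniformly on the balanced open set $\{h^*<1\}$; see \cite[Chapter 2]{Klimek} for these two facts. If $h^*(\zeta)\le1/R$, apply Theorem \ref{thmain}(ii) to the intersection of this set with the largest balanced open subset of $\U-z^0$. The converse is Cauchy's estimate.
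\end{proof}

\subsection{The radius of convergence on a leaf}

Let the base point lie in a general leaf; for $m=0$ it may be any smooth spectral curve. For directions $\zeta\in\C^{\gh}$ along the leaf, put $\|\zeta\|^2=\bar\zeta^{\,T}Y(z^0)\zeta$. Define
\[
\|\p^N\Omega\|=\sup\big\{|e^T(\p_\zeta^N\Omega)\,e'|:\ \|\zeta\|=\|e\|=\|e'\|=1\big\}.
\]
Let $d$ be the infimum of the special K\"ahler lengths of paths in the smooth part of the leaf that start at the base point and converge to a point of $\Delta$.

\begin{theorem}\label{thgrowth}
For every Torelli marking,
\begin{equation}\label{growth}
\frac{\pi/2-1}{d}\ \le\ \limsup_{N\to\infty}\Big(\frac{\|\p^N\Omega\|}{N!}\Big)^{1/N}\ \le\ \frac{\pi/2+1}{d}.
\end{equation}
Moreover, $\|\p^N\Omega\|\le2\,N!\,\big((\pi/2+1)/d\big)^N$ for every $N\ge1$.
\end{theorem}

\begin{proof}
Denote the upper limit by $1/\rho$. By the Cauchy--Hadamard formula and Theorem \ref{thmain}(ii), $\|\zeta\|<\rho$ is the largest ball in the leaf that lifts. If $\rho=\infty$, then $Y$ is constant by Liouville's theorem. A path of finite length then stays in a compact subset of the lift, so $d=\infty$.

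Let $\rho<\infty$. Harnack's inequality on complex lines through the centre gives, for $\|\zeta\|=\sigma\rho$ with $\sigma<1$,
\[
\frac{1-\sigma}{1+\sigma}\,Y(z^0)\le Y(z^0+\zeta)\le\frac{1+\sigma}{1-\sigma}\,Y(z^0).
\]
By Theorem \ref{thmain}(iii), some radius converges to $\Delta$. On the other hand, every path converging to $\Delta$ must leave every smaller concentric ball. Therefore
\[
\Big(\frac\pi2-1\Big)\rho=\rho\int_0^1\sqrt{\frac{1-\sigma}{1+\sigma}}\,d\sigma\ \le\ d\ \le\ \rho\int_0^1\sqrt{\frac{1+\sigma}{1-\sigma}}\,d\sigma=\Big(\frac\pi2+1\Big)\rho ,
\]
which is \eqref{growth}. For $\|\zeta\|=1$, $R<\rho$ and $N\ge1$ we have
\[
\frac{R^N}{N!}\,\p_\zeta^N\Omega=\frac i\pi\int_0^{2\pi}Y(z^0+Re^{i\theta}\zeta)\,e^{-iN\theta}d\theta .
\]
The positivity of $Y$, the Cauchy--Schwarz inequality and the mean value property now give $\|\p^N\Omega\|\le2\,N!\,\rho^{-N}$.
\end{proof}

In summary, the variational series computed on one smooth cover recovers the period matrix on every balanced domain in $\U$ over which the covers remain smooth, and converges locally uniformly on no other. We do not claim that the constants in \eqref{growth} are optimal. We have also kept the base curve fixed and the leading coefficients at each pole distinct, as in \cite{BK}. It would be interesting to describe the behaviour of $\Omega$ when these coefficients collide.

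\end{document}
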